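\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand\C{{\mathbb C}}
\newcommand\cS{{\mathcal S}}
\newcommand\e{\varepsilon}
\newcommand\p{\varphi}
\newcommand\z{\zeta}
\newcommand\ovl{\overline}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title[Sharp Blaschke-type conditions]
{Sharp Blaschke-type conditions in unbounded domains, subconvexity and perturbations of normal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We call a compact planar set subconvex if some power of the distance to it is comparable to a subharmonic function. We show that
these are exactly the sets whose complement is a John domain. All $r$-convex sets with connected complement are among them.
For subharmonic functions growing near such a set we prove a Blaschke-type condition in terms of the covering numbers of its
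boundary, together with a converse. This strengthens a theorem of Favorov and Golinskii and, for power growth, turns it into a
criterion. As an application, the Kato--Hansmann eigenvalue inequality is extended to normal operators with subconvex spectrum.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Blaschke \cite{Bla} is the prototype of results in which a bound on the growth of a function restricts its zeros.
Motivated by spectral theory, Borichev, Golinskii and Kupin \cite{BGK} considered functions in the unit disk that grow near
finitely many boundary points. Favorov and Golinskii \cite{FG09} allowed any closed subset of the circle, and found that its
Minkowski dimension enters the answer; see \cite{BGK2,FG19} for later work in the disk. Perturbation determinants, however,
are defined outside a compact set, and this is the setting of the present paper.

Throughout, $E\subset\C$ is a nonempty compact set with connected complement $\Omega=\ovl\C\setminus E$, and
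$d(z)={\rm dist}(z,E)$. We consider subharmonic functions $v$ on $\Omega$ with
\begin{equation}\label{growth}
v(z)\le K_v\,\psi(d(z)),\qquad v(\infty)=0,
\end{equation}
where $\psi$ is positive and nonincreasing on $(0,\infty)$. The Riesz measure of $v$ is $\mu=\frac1{2\pi}\Delta v$.
The set $E$ is called {\it $r$-convex} if $\C\setminus E$ is a union of open disks of radius $r$. The main result of \cite{FG}
is the following.

\smallskip
{\bf Theorem A}. Let $E$ be $r$-convex, and let $\p$ be positive, increasing and absolutely continuous. Suppose that
$\p_1(t)=\p(t)/t$ increases near the origin, $\p_1(0+)=0$, and
\begin{equation}\label{old}
\int_0^1\p_1'(t)\,\psi(t/5)\,dt+\int_1^\infty\p'(t)\,\psi(t/3)\,dt<\infty.
\end{equation}
Then every $v$ subject to \eqref{growth} satisfies
\begin{equation}\label{bla}
\int_\Omega\p(d)\,d\mu\le C(E,\psi,\p)\,K_v.
\end{equation}

\smallskip
(The assumption $\p_1(0+)=0$ is implicit in \cite{FG}.) For $\psi(t)=t^{-q}$ the theorem admits $\p(t)=t^{q+1+\e}$ near the
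origin. It is also shown in \cite{FG} that the exponent $q+\e$ suffices for finite sets and that $q-\e$ never does. Thus a gap
of length one remains for general $E$. Sets with re-entrant corners or with boundary of dimension greater than one are not
covered at all.

Finite unions of segments were treated in \cite{GoKu}, and versions of Theorem A in ${\mathbb R}^n$ are given in \cite{FR}.
Khabibullin and Tamindarova \cite{KT} proved a general principle, with a converse, that compares Riesz measures by means of
subharmonic test functions vanishing on the boundary. We use this method. The problem is to find, on an irregular domain, test
functions of exactly the right size. This leads to the following notion.

\begin{definition}
Let $\alpha>0$. The set $E$ is $\alpha$-subconvex if there are a subharmonic function $V$ on $\C$ and a constant $L$ such that
\begin{equation}\label{gauge}
d^\alpha\le V\le L\,d^\alpha\quad\text{on }\C.
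\end{equation}
\end{definition}

This is a form of generalized convexity, since $d$ itself is subharmonic precisely when $E$ is convex \cite{AK,Pa}. Passing to
powers of $V$, we see that $\alpha$ may always be increased. We prove that $r$-convex sets are $1$-subconvex
(Lemma \ref{lrc}), and that $E$ is $\alpha$-subconvex for some $\alpha$ if and only if $\Omega$ is a John domain
(Theorem \ref{tjohn}). Closed Lipschitz domains bounded by a Jordan curve and closed quasidisks are therefore subconvex.

Let $N(t)$ be the least number of closed disks of radius $t$, centered on $\partial E$, that cover $\partial E$. Let
$$ \kappa=\limsup_{t\to0}\frac{\log N(t)}{\log(1/t)} $$
be the upper Minkowski dimension of $\partial E$. We write $|d\psi|$ for the measure on $(0,\infty]$ that gives mass $\psi(t-0)$
to $[t,\infty]$. Its atom at infinity is absent when $\psi(\infty)=0$. Our main result is as follows.

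\begin{theorem}\label{tmain}
Let $E$ be $\alpha$-subconvex. Let $\p$ be positive, continuous and nondecreasing on $(0,\infty)$, with $t^{-\alpha}\p(t)$
nondecreasing near the origin.

$(i)$ There is $\theta=\theta(E,\alpha)>1$ such that, for every $\psi$ and every $v$ subject to \eqref{growth},
\begin{equation}\label{main}
\int_\Omega\p(d)\,d\mu\le C(E,\alpha,\theta,\p)\,K_v\int_{(0,\infty]}\p(\theta t)\,N(t)\,|d\psi(t)|.
\end{equation}
If $E$ is $r$-convex, this holds with $\alpha=1$ and with every $\theta>1$.

$(ii)$ Let $\psi\in C^1$, $\psi(\infty)=0$, and let $t|\psi'(t)|$ be nonincreasing. Then $\hat v=\psi(d)$ is subharmonic on
$\Omega$ and satisfies \eqref{growth}. If
$$ \int_0^1\p(t/\theta)\,N(t)\,|d\psi(t)|=\infty $$
for some $\theta>1$, then its Riesz measure $\hat\mu$ satisfies $\int_{\{d<1\}}\p(d)\,d\hat\mu=\infty$.
\end{theorem}

Theorem A follows from $(i)$, because $N(t)=O(1/t)$ for $r$-convex sets (Remark 1). For $\psi(t)=t^{-q}$ the two parts meet:
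$$ \eqref{bla}\ \text{holds for all }v\quad\Longleftrightarrow\quad\int_0^\infty\p(t)\,N(t)\,\frac{dt}{t^{q+1}}<\infty. $$
In particular, this describes all the weights $\p$, within the class considered in Theorem A, for which the conclusion is true.
The exponent $q+1+\e$ is replaced by $\max(1,q+\kappa+\e)$, and no exponent below $q+\kappa$ is possible. Weights that vanish more
slowly than $t^\alpha$ are not treated here. For them the covering numbers alone do not decide the question (Remark 2).

\smallskip
We turn to perturbation theory. Let $A=A_0+B$, where $A_0$ is bounded and $B$ belongs to the Schatten--von Neumann class $\cS_q$.
The inequality
\begin{equation}\label{kato}
\sum_{\lambda\in\sigma(A)\setminus E}d^q(\lambda)\le C\,\|B\|^q_{\cS_q},\qquad E=\sigma(A_0),
\end{equation}
in which eigenvalues are counted with algebraic multiplicity, is due to Kato \cite{Ka} for self-adjoint $A_0$ and $B$. Hansmann
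proved it for arbitrary $B$ when $A_0$ is normal with convex spectrum and $q\ge1$ \cite{H11}, and when $A_0$ is self-adjoint and
$q>1$ \cite{H13}. The latter paper also contains a version for unitary operators with a gap in the spectrum. For a normal operator
with $r$-convex spectrum, Theorem A gives only the exponent $q+1+\e$ on the left. We remove this loss entirely
(Theorem \ref{tkato}): \eqref{kato} holds for every normal $A_0$ with $\alpha$-subconvex spectrum and every $q>\max(1,\alpha)$.

\smallskip
We denote by $B(z,x)$ an open disk, by $m$ the area measure, and by $u^*$ the upper semicontinuous regularization of $u$.
We put $S=\max_E|z|$. The letters $c$, $C$ stand for positive constants that may change from line to line. The function $N$ is
nonincreasing, $N(t)=1$ for large $t$, and $N(t)\le CN(2t)$. Standard facts of potential theory can be found in \cite{Ran}.

\section{Subconvexity}

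\begin{definition}
The domain $\Omega$ is a John domain $($with center at infinity$)$ if there is $c_0\in(0,1]$ with the following property. Every
$z\in\C\setminus E$ is the initial point of a path $\gamma:[0,\infty)\to\C\setminus E$, parametrized by arc length, such that
$d(\gamma(s))\ge c_0s$ for all $s$.
\end{definition}

We refer to \cite{NV} for background on John domains. Both constructions in this section are chains of the functions
$$ b_{w,R}(\z)=\min\Bigl\{1,\ \log_2^+\frac R{|\z-w|}\Bigr\}. $$
The function $b_{w,R}$ is continuous, equals $1$ at $w$, vanishes outside $B(w,R)$, and is subharmonic off the circle
$\partial B(w,R/2)$. Since $3\log_2(4/3)>1$,
\begin{equation}\label{chain}
|w'-w|\le R/4,\quad R'\ge R\quad\Longrightarrow\quad 3\,b_{w',R'}>b_{w,R}\ \text{ on }\ \partial B(w,R/2).
\end{equation}
We also use a simple consequence of the local submean inequality. The maximum of a locally finite family of continuous functions
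is subharmonic if each member is subharmonic near every point at which it attains this maximum.

\begin{lemma}\label{ljohn}
If $\Omega$ is a John domain, then $E$ is $\alpha$-subconvex for some $\alpha=\alpha(c_0)$.
\end{lemma}

\begin{proof}
Put $a=c_0/6$ and choose $\alpha$ so that $(1+a/4)^\alpha\ge3$. Let $z\notin E$ and let $\gamma$ be its path. Then
$$ d(\gamma(s))\ge\max\{c_0s,\ d(z)-s\}\ge2a\,(d(z)+s). $$
For $k\ge0$ set
$$ r_k=(1+a/4)^kd(z),\qquad z_k=\gamma(r_k-d(z)),\qquad f_k=r_k^\alpha\,b_{z_k,\,ar_k}. $$
On $B(z_k,ar_k)$ we have $d\ge ar_k$. Hence the family $\{f_k\}$ is locally finite, and $f_k\le a^{-\alpha}d^\alpha$.

Next, $|z_{k+1}-z_k|\le ar_k/4$. By \eqref{chain}, $f_{k+1}>f_k$ on the circle where $f_k$ fails to be subharmonic. So
$u_z=\max_kf_k$ is subharmonic on $\C$, with $u_z\le a^{-\alpha}d^\alpha$ and $u_z(z)\ge d^\alpha(z)$. The function
$V=(\sup_zu_z)^*$ satisfies \eqref{gauge}.
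\end{proof}

We shall need subharmonic functions $U_t$ on $\C$ with the properties
\begin{equation}\label{test}
0\le U_t\le L'd^\alpha,\qquad U_t=0\ \text{ on }\{d<t/\theta\},\qquad U_t\ge d^\alpha\ \text{ on }\{d\ge t\},
\end{equation}
where $L'$ and $\theta>1$ do not depend on $t$. If \eqref{gauge} holds, we may take
\begin{equation}\label{trunc}
U_t=(2V-t^\alpha)_+,\qquad L'=2L,\qquad\theta=(2L)^{1/\alpha},\qquad t>0.
\end{equation}
For $r$-convex sets we can say more. As in \cite[Lemma 1]{FG}, we combine the disk $B(z,d(z))$ with a large disk that misses $E$.

\begin{lemma}\label{lrc}
Let $E$ be $r$-convex and $\theta>1$. There are $t_0,L'>0$ such that functions $U_t$ satisfying \eqref{test} with $\alpha=1$
exist for $0<t\le t_0$. In particular, $E$ is $1$-subconvex.
\end{lemma}

\begin{proof}
Put $\rho=r/2$, $\e=(1-\theta^{-1})/2$, $t_1=\e\rho/3$, $n=\lceil8/\e\rceil$, and $O=\{d<\rho/2\}$.

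\underline{Step 1}. Fix $z$ with $0<\delta:=d(z)\le t_1$, and a disk $B(x,r)\subset\Omega$ containing $z$. Choose $\xi$ with
$|\xi|=1$ and $x-z=|x-z|\xi$, and let $a=z+\rho\xi$. Then $|a-x|\le\rho$, so $B(a,\rho)\subset\Omega$.

For $e\in E$ and $w=e-z$, the inequality $|w-\rho\xi|\ge\rho$ reads $2\,{\rm Re}(w\bar\xi)\le|w|^2/\rho$. Therefore
$$ |w-s\xi|^2\ge|w|^2(1-s/\rho)\ge(1-\e)\delta^2,\qquad0\le s\le3\delta, $$
and $d(z+s\xi)\ge(1-\e)\delta$ for these $s$.

\underline{Step 2}. For $0\le k\le n$ let $z_k=z+k\e\delta\xi/4$, so that $2\delta\le|z_n-z|\le3\delta$. Define
$$ f_k=3^k\delta\,b_{z_k,\,\e\delta},\qquad g(\z)=2\cdot3^n\rho\,\log^+\frac{\rho-\delta}{|\z-a|}. $$
By Step 1, $f_k=0$ where $d<(1-2\e)\delta=\delta/\theta$, and so $f_k\le3^n\theta d$. From $d(\z)\ge\rho-|\z-a|$ we see that $g=0$
where $d<\delta$. The same inequality gives $|\z-a|>\rho/2$ on $O$. Hence $g$ is subharmonic on $O$, and $g\le4\cdot3^nd$ there.

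By \eqref{chain}, $f_{k+1}>f_k$ on $\partial B(z_k,\e\delta/2)$ for $k<n$. On $\partial B(z_n,\e\delta/2)$ we have
$|\z-a|\le\rho-3\delta/2$, whence $g>3^n\delta\ge f_n$. So $u_z=\max(f_0,\dots,f_n,g)$ is subharmonic on $O$. With
$L_1=3^n\max(4,\theta)$ it satisfies
$$ 0\le u_z\le L_1d\ \text{ on }O,\qquad u_z=0\ \text{ on }\{d<\delta/\theta\},\qquad u_z(z)\ge d(z). $$
For $t\le t_1$ put $W_t=\bigl(\sup\{u_z:\ t\le d(z)\le t_1\}\bigr)^*$ on $O$.

\underline{Step 3}. Since $\Omega$ is connected, there is a smoothly bounded domain $D$ with
$\{d\ge t_1\}\cup\{\infty\}\subset D$ and $\ovl D\subset\Omega$. Let $G$ be its Green's function with pole at infinity, extended by
zero. The function
$$ H(\z)=M\bigl(G(\z)+(|\z|-S-1)_+\bigr) $$
is subharmonic on $\C$. For large $M$ we have $H\ge L_1d$ on $\{d\ge t_1\}$. Moreover, $H=0$ on $\{d<t_0\}$ for some $t_0\le t_1$,
and $H\le L'd$ on $\C$ for some $L'\ge L_1$.

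For $t\le t_0$ define $U_t=\max(W_t,H)$ on $O$ and $U_t=H$ on $\{d>t_1\}$. The two definitions agree on the overlap, and
\eqref{test} holds. Finally, $V=(\sup_tU_t)^*$ satisfies \eqref{gauge} with $\alpha=1$.
\end{proof}

\section{Test functions and the John condition}

The next lemma is the Poisson--Jensen formula for a Jensen measure (cf. \cite{KT}), supplemented by a bound on the growth of that
measure. It is this bound that brings in the covering numbers.

\begin{lemma}\label{ljen}
Let $U$ be subharmonic on $\C$, with $0\le U\le L'd^\alpha$ and $U=0$ on $\{d<\tau\}$, where $\tau>0$. Let $R\ge2\max(S,\tau)$.
There is a positive measure $\eta$, supported on $\{d\ge\tau\}\cap\{|z|\le2R\}$, such that
\begin{equation}\label{frost}
\eta(\ovl{B(e,x)})\le C(\alpha)L'x^\alpha,\qquad e\in E,\quad x>0,
\end{equation}
and
\begin{equation}\label{jensen}
\int_{\{d\ge\tau,\ |z|\le R\}}U\,d\mu\le\int v\,d\eta.
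\end{equation}
Here $v$ is any subharmonic function on $\{d>\tau/2\}\cup\{\infty\}$ that satisfies $v(\infty)=0$ and is not identically $-\infty$
on any component.
\end{lemma}

\begin{proof}
Let $M=2L'(4R)^\alpha$. On $B(0,3R)$ we have $d\le4R$, so $U<M\log2$. Hence
$$ \widetilde U(z)=\begin{cases}\max\{U(z),\ M\log^+(|z|/R)\},&|z|<3R,\\ M\log(|z|/R),&|z|>2R,\end{cases} $$
is well defined and subharmonic on $\C$. For $|z|\ge R$ we have $d(z)\ge|z|/2\ge\tau$ and
$\log(|z|/R)\le\alpha^{-1}(|z|/R)^\alpha$. Thus $\widetilde U\le C(\alpha)L'd^\alpha$, and $\widetilde U=0$ on $\{d<\tau\}$.

Let $\eta$ be the Riesz measure of $\widetilde U$ on $\C$. Since $\widetilde U(e)=0$, Jensen's formula in $B(e,2x)$ gives
\eqref{frost}.

Let $D$ be the component of $\{d>3\tau/4\}\cup\{\infty\}$ that contains $\infty$, and let $G$ be its Green's function. By the Maximum
Principle $\widetilde U$ vanishes on the other components. So, on the sphere, $\widetilde U$ has compact support in $D$, and
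$\frac1{2\pi}\Delta\widetilde U=\eta-M\delta_\infty$. It follows that $\int h\,d\eta=Mh(\infty)$ for every $h$ harmonic on $D$.
It also follows that
$$ \widetilde U(\z)=MG(\infty,\z)-\int G(z,\z)\,d\eta(z), $$
because the difference of the two sides is bounded, harmonic on $D$, and zero nearly everywhere on $\partial D$.

The function $v$ is bounded above on $D$, so it has the Riesz decomposition $v=h-\int_DG(\cdot,\z)\,d\mu(\z)$. Here
$h(\infty)=\int_DG(\infty,\z)\,d\mu(\z)<\infty$. Integrating against $\eta$, we obtain $\int v\,d\eta=\int_D\widetilde U\,d\mu$,
and \eqref{jensen} follows.
\end{proof}

We now identify the subconvex sets. The result also shows that the John condition is the exact geometric requirement for the
integral form of the Blaschke-type inequality.

\begin{theorem}\label{tjohn}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\Omega$ is a John domain.
\item[(b)] $E$ is $\alpha$-subconvex for some $\alpha>0$.
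\item[(c)] There are $\alpha\ge2$ and $C$ such that every subharmonic $v$ on $\Omega$ with $v(\infty)=0$ satisfies
$$ \int_\Omega d^\alpha\,d\mu\le C\int_\Omega v^+d^{\alpha-2}\,dm. $$
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (a)$\Rightarrow$(b) is Lemma \ref{ljohn}.

(b)$\Rightarrow$(c). We may assume $\alpha\ge2$. Apply Lemma \ref{ljen} to the function \eqref{trunc}. Bound $v(z)$ by the mean of
$v^+$ over $B(z,d(z)/2)$. If $w$ lies in this disk, then $d(z)/2<d(w)<3d(z)/2$ and $z\in B(e_w,2d(w))$, where $e_w\in E$ is nearest
to $w$. By Fubini's theorem and \eqref{frost},
$$ \int_{\{d\ge t,\ |z|\le R\}}d^\alpha\,d\mu\le C\int\frac{v^+(w)}{d^2(w)}\,\eta\bigl(B(e_w,2d(w))\bigr)\,dm(w)
\le C\int v^+d^{\alpha-2}\,dm. $$
Now let $R\to\infty$ and $t\to0$.

(c)$\Rightarrow$(a). \underline{Step 1}. Let $D$ be a bounded domain with $\ovl D\subset\Omega$, and let $\omega$ be its harmonic
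measure at $z_0\in D$. We claim that
\begin{equation}\label{hm}
d^\alpha(z_0)\le C\int d^\alpha\,d\omega,
\end{equation}
with $C$ independent of $D$ and $z_0$.

For $w\in\partial D$ choose a nearest point $e_w\in E$ in a Borel manner. Let $\omega_w$ and $\omega_w'$ be the harmonic measures of
the disk $B(e_w,2d(w))$ at $e_w$ and at $w$, respectively. By Harnack's inequality $\omega_w'\le3\omega_w$. Put
$$ \chi=\delta_{z_0}+\int\bigl(3\omega_w-\omega_w'-3\delta_{e_w}\bigr)\,d\omega(w),\qquad v(z)=\int\log|z-\z|\,d\chi(\z). $$
The charge $\chi$ has compact support and total mass zero, and $\chi\ge\delta_{z_0}$ on $\Omega$. Hence $v$ is subharmonic on
$\Omega$, $v(\infty)=0$, and $\mu\ge\delta_{z_0}$. Since $\log|z-\cdot|$ is subharmonic,
$$ \log|z-z_0|\le\int\log|z-w|\,d\omega(w)\le\iint\log|z-\z|\,d\omega_w'(\z)\,d\omega(w). $$
Therefore
\begin{equation}\label{vb}
v(z)\le3\int\log^+\frac{2d(w)}{|z-e_w|}\,d\omega(w).
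\end{equation}
As $d^{\alpha-2}(z)\le|z-e_w|^{\alpha-2}$, we get $\int v^+d^{\alpha-2}\,dm\le C\int d^\alpha\,d\omega$. So (c) gives \eqref{hm}.

\underline{Step 2}. We show that there is $M>1$ with the following property. Every $z_0\in\C\setminus E$, with $t=d(z_0)$, can be
joined inside the set $\{d>t/M\}\cap B(z_0,Mt)$ to a point where $d=2t$.

Suppose this fails for some $M$ and $z_0$. Let $D$ be the component of that set containing $z_0$. Then $d<2t$ on $D$. Let $h$ be the
harmonic measure, in $D$, of $\partial D\cap\partial B(z_0,Mt)$. On the rest of $\partial D$ we have $d=t/M$, so \eqref{hm} yields
\begin{equation}\label{contra}
1\le C\bigl(M^{-\alpha}+2^\alpha h(z_0)\bigr).
\end{equation}
Put $H(x)=\sup\{h(z):\ z\in D,\ |z-z_0|\le x\}$, and let $x+6t<Mt$. Take $z\in D$ with $|z-z_0|\le x$, and a point $e\in E$ nearest
to $z$. Then $|z-e|<2t$. The Maximum Principle in $D\cap B(e,4t)$ gives
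$$ h(\z)\le H(x+6t)\,\frac{\log(M|\z-e|/t)}{\log4M}. $$
Taking $\z=z$, we find $H(x)\le H(x+6t)\log2M/\log4M$. By iteration,
$$ h(z_0)\le\Bigl(1-\frac{\log2}{\log4M}\Bigr)^{M/6-1}. $$
The right side tends to zero as $M\to\infty$. So \eqref{contra} is impossible once $M$ is large, uniformly in $z_0$.

\underline{Step 3}. Consider the closed squares of a grid of mesh $t/(4M)$ that meet the path from Step 2. There are at most $CM^4$
of them, their union is connected, and $d>t/(2M)$ on it. So the path can be replaced by a polygonal one, of length at most $CM^3t$,
on which $d>t/(2M)$. Repeat the construction from its endpoint, and continue. On the $k$-th piece, $k\ge0$, we have $d>2^kt/(2M)$,
while the length traversed so far is at most $CM^32^{k+1}t$. This proves (a).
\end{proof}

\begin{lemma}\label{lcov}
Let $E$ be $\alpha$-subconvex and $\theta>1$. Then
$$ m\{t<d<\theta t\}\ge c\,t^2N(t)\quad(t>0),\qquad\qquad N(t)\le Ct^{-\alpha}\quad(0<t\le1). $$
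\end{lemma}

\begin{proof}
By Theorem \ref{tjohn}, $\Omega$ is a John domain. Given $e\in\partial E$, take $z\notin E$ with $|z-e|<t$. Follow its path up to a
point $w$ with $d(w)=(1+\theta)t/2$. This takes length at most $\theta t/c_0$. Hence
$$ B\bigl(w,(\theta-1)t/2\bigr)\subset\{t<d<\theta t\}\cap B(e,x),\qquad x=C_0t, $$
where $C_0=C_0(c_0,\theta)$. Let $\{e_j\}\subset\partial E$ be a maximal set with mutual distances greater than $2x$. It has at
least $N(2x)\ge cN(t)$ points, and the disks $B(e_j,x)$ are disjoint. The first inequality follows.

Let $\eta$ be the Riesz measure of the function $V$ in \eqref{gauge}. The mean of $V$ over $B(e_j,x)$ is at least $cx^\alpha$, and
hence so is its mean over $\partial B(e_j,x)$. Jensen's formula gives $\eta(B(e_j,y))\le Cy^\alpha$ for all $y$, and also
$$ cx^\alpha\le\int_0^x\eta(B(e_j,y))\,\frac{dy}y\le C(\e x)^\alpha+\eta(B(e_j,x))\log\frac1\e,\qquad0<\e<1. $$
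Fixing a small $\e$, we get $\eta(B(e_j,x))\ge ct^\alpha$. For $t\le1$ all these disks lie in a fixed bounded set. Summation over
$j$ gives the second inequality.
\end{proof}

\section{Proof of the main result and its consequences}

{\it Proof of Theorem \ref{tmain}, part $(i)$}. Write $\nu=|d\psi|$, and let $J$ be the integral on the right side of
\eqref{main}. Take $\theta$ and $U_t$ from \eqref{trunc} or, in the $r$-convex case, from Lemma \ref{lrc}. Fix $t_0\le1$ so that
$U_t$ is defined and $t^{-\alpha}\p(t)$ is nondecreasing for $t\le t_0$. Fix $T\ge1$ so that $t-S\ge\sqrt\theta\,(t/\theta+S)$ for
$t\ge T$.

\underline{Step 1}. Far from $E$ we argue as in \cite{FG}. Let $t\ge T$ and $\varrho=t/\theta+S$. On the circle $|z|=\varrho$ we have
$d\ge t/\theta$, and on $\{d>t\}$ we have $|z|\ge\sqrt\theta\,\varrho$. Jensen's formula outside this circle gives
$$ \tfrac12\log\theta\cdot\mu\{d>t\}\le\int\log^+\frac{|z|}\varrho\,d\mu\le K_v\,\psi(t/\theta)\le K_v\,\nu([t/\theta,\infty]). $$
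By Fubini's theorem,
\begin{equation}\label{far}
\begin{split}
\int_{\{d>T\}}\p(d)\,d\mu&=\p(T)\,\mu\{d>T\}+\int_T^\infty\mu\{d>t\}\,d\p(t)\\
&\le CK_v\int_{[T/\theta,\infty]}\p(\theta s)\,d\nu(s)\le CK_vJ.
\end{split}
\end{equation}

\underline{Step 2}. Let $0<t\le t_0$. Apply Lemma \ref{ljen} to $U_t$, with $\tau=t/\theta$ and $R=2(S+T)$. The set $\{0<d\le s\}$
is covered by $N(s)$ closed disks of radius $2s$ centered on $\partial E$. The total mass of $\eta$ is bounded independently of $t$.
So \eqref{frost} gives
$$ \eta\{d\le s\}\le CN(s)\min(s,1)^\alpha. $$
Also, $\eta\{d\le s\}=0$ for $s<t/\theta$. Since $\psi(x)\le\nu([x,\infty])$, we obtain from \eqref{jensen}
\begin{equation}\label{count}
\begin{split}
\int_{\{t\le d\le T\}}d^\alpha\,d\mu&\le K_v\int\psi(d)\,d\eta\le K_v\int\eta\{d\le s\}\,d\nu(s)\\
&\le CK_v\int_{\{s\ge t/\theta\}}N(s)\min(s,1)^\alpha\,d\nu(s).
\end{split}
\end{equation}
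By monotone convergence, the resulting bound also holds for $t=0$.

\underline{Step 3}. Put $f(x)=x^{-\alpha}\p(x)$ for $x\le t_0$, and $f(x)=f(t_0)$ for $x\ge t_0$. This function is continuous and
nondecreasing. Thus $f(x)=\beta([0,x])$ for a positive measure $\beta$ on $[0,t_0]$, which may have an atom at the origin. Clearly,
$$ \p(x)\le\frac{\p(T)}{\p(t_0)}\,x^\alpha f(x)\quad(x\le T),\qquad\min(s,1)^\alpha f(\theta s)\le t_0^{-\alpha}\p(\theta s)\quad(s>0). $$
Integrating \eqref{count} with respect to $d\beta(t)$, we find
$$ \int_{\{d\le T\}}\p(d)\,d\mu\le CK_v\int N(s)\min(s,1)^\alpha f(\theta s)\,d\nu(s)\le CK_vJ. $$
Together with \eqref{far}, this proves \eqref{main}. \hfill$\Box$

\medskip
{\it Proof of Theorem \ref{tmain}, part $(ii)$}. The choice of $\hat v$ follows \cite{FG}, where the case of $d^{-q}$ is considered.
By assumption, $\psi$ is a convex function of $\log t$. Hence $\hat v(z)=\max_{e\in E}\psi(|z-e|)$ is locally Lipschitz and
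subharmonic on $\C\setminus E$. It is nonnegative and tends to $0$ at infinity, so it is subharmonic there too.

Given $t>0$ and a large $X$, let $g$ be the continuous function that equals $0$ on $[0,t]\cup[2X,\infty)$, equals $1$ on
$[\theta t,X]$, and is linear on the two remaining intervals. Recall that $|\nabla d|=1$ almost everywhere off $E$, and note that
$|\psi'|$ is nonincreasing. Integration by parts gives
\begin{equation*}
\begin{split}
2\pi\,\hat\mu\{d>t\}\ge2\pi\int g(d)\,d\hat\mu&=\int g'(d)\,|\psi'(d)|\,dm\\
&\ge\frac{|\psi'(\theta t)|}{(\theta-1)t}\,m\{t<d<\theta t\}-CX|\psi'(X)|.
\end{split}
\end{equation*}
The last term tends to zero as $X\to\infty$, because $X|\psi'(X)|$ is monotone and $\psi'$ is integrable at infinity. By
Lemma \ref{lcov},
\begin{equation}\label{low}
\hat\mu\{d>t\}\ge c\,t\,|\psi'(\theta t)|\,N(t),\qquad t>0.
\end{equation}
For $x\le t_0$ we have $\p(x)\ge\alpha\int_0^x\p(t)\,dt/t$. Therefore
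$$ \int_\Omega\p(\min(d,t_0))\,d\hat\mu\ge\alpha\int_0^{t_0}\hat\mu\{d>t\}\,\p(t)\,\frac{dt}t
\ge c\int_0^{\theta t_0}\p(s/\theta)\,N(s)\,|\psi'(s)|\,ds=\infty. $$
The set $\{d\ge1\}\cup\{\infty\}$ is compact in $\Omega$, so its $\hat\mu$-measure is finite. The assertion follows. \hfill$\Box$

\medskip
{\bf Remark 1}. To deduce Theorem A, take $\alpha=1$ and $\theta=3$. By Lemmas \ref{lrc} and \ref{lcov}, for small $t$
$$ \p(3t)N(t)\le C\p_1(3t)=C\int_0^{3t}\p_1'(s)\,ds. $$
For $t\ge1/3$ we have $\p(3t)N(t)\le C\bigl(\p(1)+\int_1^{3t}\p'(s)\,ds\bigr)$. By Fubini's theorem and the inequality
$\psi(s/3)\le\psi(s/5)$, condition \eqref{old} implies that the integral in \eqref{main} is finite.

\begin{corollary}\label{c1}
Let $E$, $\p$ and $\psi$ be as in Theorem $\ref{tmain}\,(ii)$, and let $\p(2t)\le C\p(t)$ near the origin. Then
$\int_{\{d<1\}}\p(d)\,d\mu$ is finite for all $v$ subject to \eqref{growth} if and only if
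$$ \int_0^1\p(t)\,N(t)\,|\psi'(t)|\,dt<\infty. $$
\end{corollary}

\begin{proof}
Apply Theorem \ref{tmain} to the weight $\p(\min(t,1))$.
\end{proof}

\begin{corollary}\label{c2}
Let $E$ and $\p$ be as in Theorem $\ref{tmain}$, and let $\psi(t)=t^{-q}$, $q>0$. Then \eqref{bla} holds for all $v$ if and only if
\begin{equation}\label{crit}
\int_0^\infty\p(t)\,N(t)\,\frac{dt}{t^{q+1}}<\infty.
\end{equation}
In particular, $\int_{\{d<1\}}d^p\,d\mu\le CK_v$ whenever $p\ge\alpha$ and $p>q+\kappa$. For $0<p<q+\kappa$ this integral diverges
when $v=d^{-q}$.
\end{corollary}

\begin{proof}
Since $N(t)\le CN(2t)$, a change of variable removes $\theta$ from both parts of Theorem \ref{tmain}. This gives the sufficiency of
\eqref{crit} and the necessity of convergence at the origin. By \eqref{low}, $\hat\mu\{d>t\}\ge ct^{-q}N(t)$. Hence
$\int\p(d)\,d\hat\mu\ge c\int_1^\infty t^{-q}\,d\p(t)$, and the latter integral diverges together with
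$\int_1^\infty\p(t)t^{-q-1}\,dt$.

If $p\ge\alpha$ and $p>q+\kappa$, the weight $\min(t,1)^p$ is admissible and satisfies \eqref{crit}. If $p<q+\kappa$, then
$t^p\hat\mu\{d>t\}\ge ct^{p-q}N(t)$ is unbounded as $t\to0$.
\end{proof}

{\bf Example 1}. The middle-thirds Cantor set is $r$-convex, and $N(t)\asymp t^{-\kappa}$ with $\kappa=\log2/\log3$. Let
$\psi(t)=t^{-q}$ with $q+\kappa>1$. The weight $t^{q+\kappa}\log^{-b}(1/t)$ is admissible near the origin if and only if $b>1$.
Theorem A requires a weight of order $o(t^{q+1})$.

{\bf Example 2}. The closed von Koch snowflake is a quasidisk, so it is $\alpha$-subconvex for some $\alpha$. Here
$N(t)\asymp t^{-\kappa}$ with $\kappa=\log4/\log3>1$, so by Lemma \ref{lcov} it is not $r$-convex. The conclusion of Example 1 holds
for $q+\kappa>\alpha$.

{\bf Example 3}. Let $E$ be any $r$-convex set, and $\psi(t)=\exp(t^{-2})-1$. The weight $\exp(-at^{-2})$ is admissible near the
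origin for $a>1$, and is not for $0<a<1$. Theorem A requires $a>25$.

{\bf Example 4}. A finite set is $\alpha$-subconvex for every $\alpha>0$. Indeed, let $P$ be a polynomial of degree $n$ with simple
zeros and zero set $E$. Let $F$ be the convex increasing function equal to $e^{\alpha x}$ for $x\le0$ and to
$1+n(e^{\alpha x/n}-1)$ for $x\ge0$. A multiple of $F(\log|P|)$ satisfies \eqref{gauge}. So Corollary \ref{c2} also contains the
exponent $q+\e$ obtained for finite sets in \cite{FG}.

\medskip
{\bf Remark 2}. Some restriction on the decay of $\p$, independent of $q$, is unavoidable. Let $\psi(t)=t^{-q}$. By \eqref{vb}, the
function $v$ constructed there satisfies \eqref{growth} with $K_v=C_q\int d^q\,d\omega$. Thus \eqref{bla} implies
$\p(d(z_0))\le C\int d^q\,d\omega$.

Now let $E$ be the closed unit disk with the open sector $|\arg z|<\pi/(2b)$ removed, where $b>1$. Its complement is a John domain,
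and $\kappa=1$. Take
$$ D=\e+\{|z|<1/2,\ |\arg z|<\pi/(2b)\},\qquad z_0=x\in(\e,1/4). $$
Then $\int d^q\,d\omega\le\e^q+Cx^b$, while $d(x)=x\sin(\pi/2b)$. Letting $\e\to0$, we see that $\p(t)=O(t^b)$ is necessary, however
small $q$ is. In general, when $q+\kappa<\alpha$, Corollary \ref{c2} only locates the critical exponent in $[q+\kappa,\alpha]$.

\section{Applications in perturbation theory of linear operators}

Let $A_0$ be a bounded operator on a Hilbert space with $\sigma(A_0)\subset E$, and let $A=A_0+B$ with $B$ compact. Since $\Omega$ is
connected, $\sigma(A)\setminus E$ consists of isolated eigenvalues of finite algebraic multiplicity. We count them with this
multiplicity.

We recall two facts about regularized determinants (see \cite[Section XI.9]{DS}, \cite[Chapter IV]{GK}). Let $p\ge1$.
\begin{enumerate}
\item If $A-A_1\in\cS_p$, then $\det_{\lceil p\rceil}(I+(A-A_1)(A_1-z)^{-1})$ is analytic on the resolvent set of $A_1$ and equals
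$1$ at infinity. Its zeros there are the eigenvalues of $A$, and at an isolated zero the order is the algebraic multiplicity.
\item $\log|\det_{\lceil p\rceil}(I+Q)|\le C_p\|Q\|^p_{\cS_p}$ for $Q\in\cS_p$.
\end{enumerate}
Applying Theorem \ref{tmain} to the logarithm of the modulus of the perturbation determinant, we obtain the following improvement of
the spectral theorem of \cite[Section 5]{FG}.

\begin{corollary}
Let $E$, $\p$ and $\theta$ be as in Theorem $\ref{tmain}\,(i)$. Suppose that $\|(A_0-z)^{-1}\|\le\Psi(d(z))$ for $z\notin E$, with
$\Psi$ nonincreasing, and that $B\in\cS_q$, $q\ge1$. Then
$$ \sum_{\lambda\in\sigma(A)\setminus E}\p(d(\lambda))\le C\,\|B\|^q_{\cS_q}\int_{(0,\infty]}\p(\theta t)\,N(t)\,|d\Psi^q(t)|. $$
\end{corollary}

For normal $A_0$ even the dimension of $\partial E$ disappears from the exponent. The reason is that the spectral theorem allows us
to use the local bound \eqref{frost} without summing it over a covering.

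\begin{theorem}\label{tkato}
Let $E$ be $\alpha$-subconvex and $q>\max(1,\alpha)$. For every normal operator $A_0$ with $\sigma(A_0)\subset E$ and every
$B\in\cS_q$,
$$ \sum_{\lambda\in\sigma(A)\setminus E}d^q(\lambda)\le C(\alpha,L,q)\,\|B\|^q_{\cS_q}, $$
where $L$ is the constant in \eqref{gauge}. In particular, for $r$-convex $E$ the inequality holds for all $q>1$.
\end{theorem}

\begin{proof}
We split $B$ into a part of finite rank and a part of small norm, as in the Marcinkiewicz interpolation theorem. Such splittings are
used to count eigenvalues in \cite{DHHK}.

Fix $p$ with $\max(1,\alpha)<p<q$. Let $t>0$, take $U_t$ and $\theta$ from \eqref{trunc}, and put $\tau=t/\theta$. Let $n(t)$ be the
number of eigenvalues of $A$ with $d(\lambda)\ge t$.

\underline{Step 1}. Let $B=\sum_js_j\langle\cdot,f_j\rangle g_j$ be the Schmidt expansion, and let $s_1,\dots,s_k$ be the singular
values greater than $\tau/4$. Define operators $X$, $Y$ on $\C^k$ by sending the $j$-th basis vector to $s_j^{1/2}g_j$ and to
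$s_j^{1/2}f_j$, respectively. Then
$$ B=XY^*+B_1,\qquad\|B_1\|\le\tau/4. $$
Put $A_1=A_0+B_1$.

Let $d(z)>\tau/2$. By normality, $(A_0-z)^{-1}=TWT$, where $T=|A_0-z|^{-1/2}$ and $W$ is unitary. Since
$\|TB_1T\|\le\|B_1\|/d(z)\le1/2$, the Neumann series gives
$$ (A_1-z)^{-1}=TZT,\qquad Z=W(I+TB_1TW)^{-1},\qquad\|Z\|\le2. $$
Define
$$ v(z)=\log\bigl|\det{}_{\lceil p\rceil}\bigl(I+Y^*(A_1-z)^{-1}X\bigr)\bigr|, $$
with $v=0$ if $k=0$. Cyclic permutation of the factors does not change the determinant. So, by (1), $v$ is subharmonic on
$\{d>\tau/2\}\cup\{\infty\}$, $v(\infty)=0$, and its Riesz measure counts the eigenvalues of $A$ in this set. These eigenvalues are
isolated, so $v$ is not identically $-\infty$ on any component.

\underline{Step 2}. By (2) and H\"older's inequality,
$$ v(z)\le C\|(TY)^*Z\,TX\|_{\cS_p}^p\le C\bigl(\|TX\|_{\cS_{2p}}^{2p}+\|TY\|_{\cS_{2p}}^{2p}\bigr). $$
The Araki--Lieb--Thirring inequality \cite{Ar} states that ${\rm tr}\,(TQT)^p\le{\rm tr}\,(T^pQ^pT^p)$ for positive operators $T$, $Q$
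and $p\ge1$. With $Q=XX^*$ it gives
$$ \|TX\|_{\cS_{2p}}^{2p}\le\sum_{j\le k}s_j^p\,\bigl\langle|A_0-z|^{-p}g_j,g_j\bigr\rangle. $$
The same holds for $Y$, with $f_j$ in place of $g_j$. By the spectral theorem there is a positive measure $\varpi$ on $E$,
independent of $z$, such that
$$ v(z)\le C\int_E\frac{d\varpi(e)}{|z-e|^p},\qquad\varpi(E)=2\sum_{j\le k}s_j^p. $$

\underline{Step 3}. Apply Lemma \ref{ljen} to $U_t$, with $R$ so large that $\sigma(A)\subset B(0,R)$. The measure $\eta$ is
supported on $\{d\ge\tau\}$, and $p>\alpha$. So \eqref{frost} gives, for every $e\in E$,
$$ \int\frac{d\eta(z)}{|z-e|^p}=p\int_\tau^\infty\eta(B(e,x))\,\frac{dx}{x^{p+1}}\le C\tau^{\alpha-p}. $$
By \eqref{jensen}, $t^\alpha n(t)\le\int v\,d\eta\le C\tau^{\alpha-p}\varpi(E)$. In other words,
$$ n(t)\le Ct^{-p}\sum_{s_j>t/(4\theta)}s_j^p. $$
Finally,
$$ \sum_{\lambda\in\sigma(A)\setminus E}d^q(\lambda)=q\int_0^\infty t^{q-1}n(t)\,dt
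\le C\sum_js_j^p\int_0^{4\theta s_j}t^{q-p-1}\,dt=C\sum_js_j^q. $$
All the constants depend only on $\alpha$, $L$ and $q$.
\end{proof}

{\bf Example 5}. Consider on $L^2[0,1]$ the operator
$$ Af(x)=a_0(x)f(x)+\int_0^1K(x,y)f(y)\,dy, $$
where $K\in L^2([0,1]^2)$ and $a_0$ is continuous. Suppose that the range $E$ of $a_0$ is a $C^2$-smooth Jordan arc. Such arcs are
$r$-convex \cite[Section 2]{FG}. Theorem \ref{tkato} gives
$$ \sum_{\lambda\in\sigma(A)\setminus E}d^2(\lambda)\le C(E)\,\|K\|^2_{L^2}, $$
whereas the bound in \cite[Section 5]{FG} has the exponent $3+\e$ near the arc.

\end{document}
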